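# Analytic classification of degenerate singularities of the generalized Kowalevski top and gyrostat

Claude

*Autonomous unpublished manuscript*

An explicit real analytic normal form of the momentum map is obtained at every critical point, degenerate or not, of the Kowalevski gyrostat in two constant fields. The top has exactly eleven degenerate germs, all polynomial and independent of the field strengths. For all but finitely many values of the gyrostatic momentum, the germs of the gyrostat also belong to a finite list without moduli.

*Keywords:* integrable Hamiltonian system, momentum map, degenerate singularity, normal form, Lax matrix.

## Introduction

A gyrostat with the Kowalevski mass distribution and axial gyrostatic momentum $\lambda$, placed in two constant fields, obeys the equations

$$2\dot\omega_1=\omega_2(\omega_3-\lambda)+\beta_3,\quad 2\dot\omega_2=-\omega_1(\omega_3-\lambda)-\alpha_3,\quad \dot\omega_3=\alpha_2-\beta_1,$$
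$$\dot{\boldsymbol\alpha}=\boldsymbol\alpha\times\boldsymbol\omega,\qquad \dot{\boldsymbol\beta}=\boldsymbol\beta\times\boldsymbol\omega .$$

The case $\lambda=0$ is called the *top*. The phase space $\mathcal P^6$ is given by $|\boldsymbol\alpha|=a$, $|\boldsymbol\beta|=b$, $\boldsymbol\alpha\cdot\boldsymbol\beta=0$. We assume $a>b>0$ and put $p^2=a^2+b^2$, $r^2=a^2-b^2$. With $\mathbf M=(2\omega_1,2\omega_2,\omega_3+\lambda)$, the commuting integrals [2–5] are

$$\begin{aligned}
H&=\omega_1^2+\omega_2^2+\tfrac12\omega_3^2-\alpha_1-\beta_2,\\
K&=(\omega_1^2-\omega_2^2+\alpha_1-\beta_2)^2+(2\omega_1\omega_2+\alpha_2+\beta_1)^2\\
&\quad+2\lambda[(\omega_3-\lambda)(\omega_1^2+\omega_2^2)+2\omega_1\alpha_3+2\omega_2\beta_3],\\
G&=\tfrac14[(\mathbf M\cdot\boldsymbol\alpha)^2+(\mathbf M\cdot\boldsymbol\beta)^2]+\tfrac12(\omega_3-\lambda)\,\mathbf M\cdot(\boldsymbol\alpha\times\boldsymbol\beta)-b^2\alpha_1-a^2\beta_2 .
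\end{aligned}$$

They form the momentum map $\mathcal F=(G,K,H)$, whose values we denote by $c=(g,k,h)$.

For the top, Ryabov and Kharlamov [1, 6] found the critical points that are non-degenerate in the sense of [7] and computed their types. The topological atlas [8] builds on this, and [9] gives the types for $\lambda\ne0$. At a non-degenerate point the type determines the germ of $\mathcal F$. The degenerate points are located in these works, but their germs are not determined.

Normal forms of individual degenerate singularities are known under hypotheses that must be checked in each system. Examples are parabolic orbits (see [10]) and the Hamiltonian Hopf bifurcation [11]. Cusps and pitchforks of the one-field Kowalevski top appear in [12]. The closest work is that of Kudryavtseva and Lerman [13]. They obtain normal forms for the hyperbolic Hopf bifurcation and the "triangle flip", relate them to the swallowtail and the reversible umbilic, and find the triangle flip in the one-field top. Thus the germs in Tables 2 and 3 below are not new as abstract models. What is new is the complete local classification of the irreducible system, for every $\lambda$ and in every corank.

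The method uses the values of the spectral parameter at which the Lax matrix is not regular. For their relation to rank and non-degeneracy in $\mathfrak{gl}(n)$ systems, see Izosimov [14]. Our simplest local models are the Jacobi–Mumford systems [15], and Step 1 below is an explicit form of Slodowy's slices [16]. The passage from local to global data is inspired by the deformation theory of compactified Jacobians [17] and by Ngô's product formula [18]. What we need of these ideas is proved directly.

**Definition.** Two map germs are *equivalent* if real analytic changes of coordinates in the source and the target take one into the other. Source variables on which a map does not depend are omitted from its formula.

Section 1 gives a normal form at any point for any $\lambda$. Sections 2 and 3 list the degenerate germs of the top, and Section 4 removes the moduli for the gyrostat.

## § 1. Critical points of arbitrary rank

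Following [5], put
$$x_{1,2}=(\alpha_1-\beta_2)\pm i(\alpha_2+\beta_1),\qquad y_{1,2}=(\alpha_1+\beta_2)\pm i(\alpha_2-\beta_1),$$
$$z_{1,2}=\alpha_3\pm i\beta_3,\qquad w_{1,2}=\omega_1\pm i\omega_2,\qquad w_3=\omega_3 .$$
The equations of $\mathcal P^6$ become
$$z_1^2+x_1y_2=r^2,\qquad x_1x_2+y_1y_2+2z_1z_2=2p^2. \tag{1.1}$$
We write the Lax matrix of [4, 5], multiplied by the spectral parameter $\kappa$, as
$$\Lambda(\kappa)=\begin{pmatrix}A&B\\ C&T\end{pmatrix}=
\begin{pmatrix}
2\lambda\kappa&x_2&-2\kappa w_2&z_2\\
-x_1&-2\lambda\kappa&-z_1&2\kappa w_1\\
-2\kappa w_1&z_2&-2\kappa w_3&-y_1-4\kappa^2\\
-z_1&2\kappa w_2&y_2+4\kappa^2&2\kappa w_3
\end{pmatrix}. \tag{1.2}$$
It lies in $\mathfrak{sp}(4,\mathbb C)$, because $A,T$ are traceless and $C=-\operatorname{adj}B$. By (1.1) it never vanishes. Its characteristic polynomial is $\mu^4+2D\mu^2+P$, where
$$2D=\det A+\det T+2\det B,\qquad P=\det A\det T+(\det B)^2-\operatorname{tr}(ABTC).$$
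With $s=2\kappa^2$, $Q=D^2-P$ and $\tilde h=h-\lambda^2/2$, this gives
$$\begin{aligned}
D&=2s^2-(2h+\lambda^2)s+p^2,\\
P&=r^4+2(4g-2p^2h-p^2\lambda^2)s+4(k+2\lambda^2h)s^2-8\lambda^2s^3,\\
Q&=4\,[\,s^4-2\tilde hs^3+(\tilde h^2+p^2-k)s^2-2gs+a^2b^2\,].
\end{aligned} \tag{1.3}$$

Let $\theta=\operatorname{diag}(1,-1,1,-1)$. The matrix has two symmetries:
$$\Lambda(\kappa)=-\theta\Lambda(-\kappa)\theta,\qquad \Lambda(\kappa)=-\Lambda(-\bar\kappa)^*. \tag{1.4}$$
For $s<0$ it lies in the compact real form. For $s>0$ the matrix $L=i\Lambda$ commutes with the involution $u\mapsto(\bar u_2,\bar u_1,\bar u_4,\bar u_3)$, so $L\in\mathfrak{sp}(4,\mathbb R)$. For a suitable normalization of the symplectic form $\Omega$, the quadratic form $\Omega(u,Lu)$ on real vectors equals $u^*\theta\Lambda u$.

We also regard $\chi=(D,P)$ as a map on $\mathfrak{sp}(4,\mathbb C)$. An element is *regular* if its centralizer has dimension 2. By Kostant's theorem [19], this holds exactly when $d\chi$ is surjective. If $PQ\neq0$, the element is regular and semisimple, and $\ker d\chi=\operatorname{im}\operatorname{ad}\Lambda$.

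Fix $\zeta_0\in\mathcal P^6$ and let $c_0=\mathcal F(\zeta_0)$. Call $s_0=2\kappa_0^2\in\mathbb C$ a *special value* if $\Lambda(\kappa_0)$ is not regular. Then $s_0\ne0$ by (1.3). Its *order* $m$ is the order of the zero of $dD\wedge dP$ along the curve $\Lambda(\kappa)$ at $\kappa_0$. If $\lambda=k=0$, we also call $\infty$ a special value, of order 1.

We shall see that a special value with $D(s_0)=0$ is a positive multiple root of both $P$ and $Q$. Then $P''+Q''=2D'^2$ at $s_0$, so the following cases are exhaustive.

- **(i)** $D(s_0)\neq0$. Let $E$ be the one of $P,Q$ that vanishes at $s_0$.
- **(ii)** $D(s_0)=0$ and $P''(s_0)>0$. Let $E=Q$.
- **(iii)** $D(s_0)=0$ and $P''(s_0)\le0<Q''(s_0)$. Let $E=P$.
- **(iv)** $D=2\sigma^2$ and $P=-8\lambda^2\sigma^3$, where $\sigma=s-s_0$. This requires $\lambda^2=r^4/(2\sqrt2\,p^3)$.
- **(v)** $s_0=\infty$. Let $\sigma=1/s$.

For $c$ near $c_0$ we now define a polynomial $f(\sigma;c)$.

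In case (i), let $s_*(c)$ be the mean of the roots of $E$ near $s_0$. In cases (ii) and (iii), write $D^2-E=\rho^2+\mathrm{const}(c)$, where $\rho(s;c)$ is analytic and has a simple zero at the nearby critical point of $D^2-E$. Choose the sign of $\rho$ so that $D'+\rho'\neq0$ at $s_0$, and let $s_*(c)$ be the root of $D+\rho$.

In these three cases let $n$ be the multiplicity of the root $s_0$ of $E$. Factor $E(s_*+\sigma)=ef$, where $f$ is monic of degree $n$ and $e\neq0$ at $\sigma=0$. In case (v), factor $\sigma^2P=ef$ in the same way; here $n=1$ or $2$. In case (iv), $f$ is $Q$ or $P$ itself.

In Table 1, $[j]$ stands for an arbitrary polynomial in $\sigma$ of degree less than $j$ with small coefficients, and $\varepsilon,\varepsilon'=\pm1$. The exponent $l$ is $0$ in case (i) and $1$ in cases (ii), (v). For a symmetric $2\times2$ matrix $X$ we put $X^\#(\eta)=X_{22}\eta_1^2-2X_{12}\eta_1\eta_2+X_{11}\eta_2^2$. Setting all $[j]$ to zero gives the *base point* $v^0$ of the row.

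**Table 1**

| Row | Case | $R(\sigma,v)$ | Components of $v(\sigma)$ | Orders |
|---|---|---|---|---|
| I | i, ii, v | $U^2+\varepsilon V^2+\varepsilon'\sigma^lW^2$ | $V,W=[m]$; $U=\sigma^m+[m]$ | $n=2m$, $m=1,2$ |
| II | i, ii | $UW+\varepsilon\sigma^lV^2$ | $U=\sigma+[1]$; $V=[1]$; $W=\sigma^{n-1}+[n-1]$ | $n=3,4$, $m=1$ |
| III | ii, v | $\sigma U^2+\varepsilon V^2+\varepsilon'W^2$ | $V,W=[m]$; $U=\sigma^{m-1}+[m-1]$ | $n=2m-1$, $m=1,2$ |
| IV | iii | $(\sigma+\varepsilon U^2)W+\varepsilon'V^2$ | $U,V=[1]$; $W=\sigma^{n-1}+[n-1]$ | $n=2,3$, $m=1$ |
| V | iii | $\varepsilon\varepsilon'(\sigma\det X-X^\#(\eta))$ | $\eta_1,\eta_2,X_{12}=[1]$; $X_{11}=\varepsilon\sigma+[1]$; $X_{22}=\varepsilon'\sigma+[1]$ | $n=3$, $m=2$ |
| VI | iv, $f=Q$ | $UW+2DV^2-V^4$ | $U=\sigma+[1]$; $V=[1]$; $W=4\sigma^3+8\lambda^2\sigma^2+[3]$ | $m=1$ |
| VII | iv, $f=P$ | $-(2D+\det X)\det X-X^\#(\eta)$ | $\eta_1,X_{12},X_{22}=[1]$; $\eta_2=\sigma+[1]$; $X_{11}=8\lambda^2\sigma+[2]$ | $m=2$ |

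The coefficients are real, with one exception. A pair of non-real special values is represented by one copy of row I with $l=0$, $n=2$ and complex coefficients.

**Theorem 1.** *Let $\lambda\in\mathbb R$ and $\zeta_0\in\mathcal P^6$ be arbitrary. One can assign to each special value $s_j$ a row of Table 1, with signs, so that the set*
$$\mathcal X=\{((v^{(j)}),c):\ R_j(\sigma,v^{(j)}(\sigma))\equiv f_j(\sigma;c)\ \text{for all } j\}$$
*is an analytic manifold near its base point, and $\mathcal F=\mathrm{pr}_c\circ\psi$ for an analytic submersion $\psi:(\mathcal P^6,\zeta_0)\to\mathcal X$. In particular, the germ of $\mathcal F$ is equivalent to the projection $\mathrm{pr}_c:\mathcal X\to\mathbb R^3$. The corank of $\zeta_0$ is the sum of the orders of all special values.*

**Proof.** *Step 1. Identities at a finite special value.* Let $L_0=i\Lambda(\kappa_0)$. We express the invariants near $L_0$ through $D$ and further analytic functions $v$ of the matrix, such that $dD$ and the $dv_i$ are independent.

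Suppose $D(s_0)\ne0$. The centralizer $\mathfrak z$ of the semisimple part of $L_0$ is the sum of a line and a three-dimensional simple algebra $\mathfrak a$. A non-zero nilpotent part would make $L_0$ regular, so $L_0$ is semisimple. Every nearby matrix is then conjugate, analytically in the matrix, to an element of $\mathfrak z$.

Let $\pm\mu_0$ and $\pm\mu_1$ be the eigenvalues contributed by the line and by $\mathfrak a$. If $E=P$, the spectrum is $\pm\mu_0,\pm\mu_1$ and $P=\mu_0^2\mu_1^2$. If $E=Q$, the spectrum is $\pm\mu_0\pm\mu_1$ and $Q=4\mu_0^2\mu_1^2$. Here $\mu_0^2$ has the sign of $D$, and $\mu_1^2$ is proportional to the Killing form of $\mathfrak a$. After rescaling,
$$E=q(v) \tag{1.5}$$
with a non-degenerate ternary quadratic form $q$. We record its signature:

$(*)$ For $s_0<0$ the form $q$ is definite. For $s_0>0$ the form $D(s_0)q$ has signature $(+,+,-)$ or $(-,-,-)$.

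By (1.5), $s_0$ is a multiple root of $E$. If it is not real, then $E=Q$ and $n=2$, and we argue over $\mathbb C$.

Suppose $D(s_0)=0$. Then $L_0$ is a non-regular nilpotent element, so $L_0^2=0$. Since $L_0\ne0$, we can choose a vector $e_1$ of fixed direction with $\Omega(e_1,Le_1)=1$, changing the sign of $\Omega$ if necessary. Complete $e_1$ and $e_2=Le_1$ analytically to a symplectic basis. In this basis the form $\Omega(u,Lu)$ has the matrix
$$S=\begin{pmatrix}1&0&0\\0&\gamma&\eta^T\\0&\eta&X\end{pmatrix},$$
and $\gamma,\eta,X$ are independent functions of $L$. We have $-2D=\gamma+\det X$ and $P=\gamma\det X-X^\#(\eta)$. Therefore
$$\nu^2-2D\nu+P=-X^\#(\eta),\qquad \nu=-\det X. \tag{1.6}$$

From $L_0e_2=0$ we get $\gamma=0$, $\eta=0$ and $\nu=0$ at $L_0$. The computation is also valid over $\mathbb C$, and it shows that $s_0$ is a multiple root of $P$ and of $Q$. Thus $s_0$ is real, because $\deg P\le3$. It is positive, because the compact form has no non-zero nilpotent elements.

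If $X=0$ at $L_0$, we use (1.6). In this situation $s_0$ is a triple root of $P$. Otherwise we choose the last two basis vectors so that $X=\operatorname{diag}(\varepsilon,-\varepsilon\nu)$, and obtain
$$\nu^2-2D\nu+P=\varepsilon(\nu\eta_1^2-\eta_2^2). \tag{1.7}$$
In the variables $v_1=D-\nu+\varepsilon\eta_1^2/2$, $v_2=\eta_2$, $v_3=\eta_1/\sqrt2$, the same identity reads
$$\tilde\nu^2-2D\tilde\nu+Q=v_1^2+\varepsilon v_2^2,\qquad\tilde\nu=-\varepsilon v_3^2. \tag{1.8}$$

*Step 2. The point at infinity.* Call a germ $\kappa^2\Lambda_2+\kappa\Lambda_1+\dots$ at $\kappa=\infty$, with values in $\mathfrak{sp}(4,\mathbb C)$, *admissible* if it satisfies (1.4), has the same $\Lambda_2$ as (1.2), and has $(\Lambda_1)_{11}=2\lambda$. For such a germ, both $A$ and $\Sigma=A-BT^{-1}C$ have the form
$$\begin{pmatrix}2\lambda\kappa+a_3/(\sqrt2\kappa)&a_1-ia_2\\-a_1-ia_2&-2\lambda\kappa-a_3/(\sqrt2\kappa)\end{pmatrix}$$
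with real power series $a_j$ in $\sigma=1/s$. Moreover, $P=\det T\det\Sigma$ and $\sigma^2\det T=4+O(\sigma)$.

Vary the series $a_j$ of $A$, and add a real series $\delta y$ to $y_1$ and $y_2$. Modulo $\sigma$, the function $\sigma D$ changes by $2\,\delta y$ and the series of $\Sigma$ change by $\delta a_j$.

If $\lambda\ne0$, the derivative of $\sigma^2P$ with respect to $a_3$ is non-zero at $\sigma=0$. If $\lambda=0$, let $v_j$ be the series of $\Sigma$ multiplied by $(\sigma^2\det T)^{1/2}$. Then
$$\sigma^2P=v_1^2+v_2^2-\sigma v_3^2, \tag{1.9}$$
and $v$ and $\sigma D$ admit arbitrary independent variations. Note that $v_1^2+v_2^2=4k$ at $\sigma=0$. Consequently, if $\infty$ is not special, every variation $\delta c$ of the polynomials (1.3) is induced by an admissible variation of the germ.

*Step 3. Reduction to an equation $f=R$.* Substituting the Lax matrix into $v$ gives an analytic *arc* $v(s)$, which lies on the hypersurface in $(s,v)$-space defined by one of (1.5)–(1.9). We change the coordinates $(s,v)$, analytically in $c$.

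In cases (i) and (v), put $\sigma=s-s_*$ or $\sigma=1/s$ respectively, and divide $v$ by $\sqrt{|e|}$.

In cases (ii) and (iii), put $\Phi(s,\nu)=\nu^2-2D\nu+E$. This function equals $(\nu-D)^2-\rho^2$ up to a constant, so it is constant on the curve $\nu=D+\rho$. Write that curve as $s=\varphi(\nu)$, so that $\varphi(0)=s_*$, and put $\sigma=s-\varphi(\nu)$. The difference $\Phi-E(s_*+\sigma)$ vanishes for $\nu=0$ and for $\sigma=0$. Hence
$$\Phi=E(s_*+\sigma)+\sigma\nu\,\Theta(\sigma,\nu;c). \tag{1.10}$$
Here $\Theta\neq0$ at the base point, because the Hessian of $\Phi$ is non-degenerate. In case (ii) we apply this to (1.8), with $\tilde\nu$ in place of $\nu$. In case (iii) we apply it to (1.6) or (1.7).

The arc remains a graph over $\sigma$ unless $\nu'=D'+\rho'$ at $s_0$. This can happen only for (1.7), since in the other two situations $\nu'(s_0)=0$. If it does, we first substitute $\nu\mapsto2D+\varepsilon\eta_1^2-\nu$. This preserves (1.7) and changes the slope to $D'-\rho'$.

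By (1.10), the identities (1.8), (1.7), (1.6) say that $ef$ equals, respectively,
$$v_1^2+\varepsilon v_2^2+\varepsilon\Theta\sigma v_3^2,\qquad \nu(\varepsilon\eta_1^2-\Theta\sigma)-\varepsilon\eta_2^2,\qquad \Theta\sigma\det X-X^\#(\eta). \tag{1.11}$$
Rescaling the variables reduces $e$ and $\Theta$ to signs. In the last expression, $X$ is divided by $\operatorname{sgn}\Theta\,\sqrt{|e/\Theta|}$ and $\eta$ by $|e\Theta|^{1/4}$. Thus case (iii) gives the function $R$ of row IV or, up to sign, of row V. Cases (i), (ii), (v) give
$$f=\pm v_1^2\pm v_2^2\pm\sigma^lv_3^2. \tag{1.12}$$

In case (iv) we keep $\sigma=s-s_0$. Identity (1.6) is row VII. In (1.8), the sum $v_1^2+\varepsilon v_2^2$ must have order 3 along the arc. This forces $\varepsilon=-1$ and gives row VI with $U$ of order 1.

In all cases $m$ is the order of $\partial R/\partial v$ along the arc of $\zeta_0$. In case (v) this is clear from (1.9). In the other cases it holds before the change of coordinates, because $dD$ and the $dv_i$ are independent. Along a graph lying on a hypersurface, the $s$-derivative of the defining function is a combination of its $v$-derivatives. So $m$ is the order of the full gradient, which does not depend on coordinates.

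*Step 4. The arc of $\zeta_0$.* Number the components $v_1,\dots,v_N$ in the order of Table 1. For $N=3$, the function $R$ is annihilated by the fields
$$R_{v_3}\partial_{v_i}-R_{v_i}\partial_{v_3},\qquad i=1,2. \tag{1.13}$$
For $N=5$, it is invariant under the action $X\mapsto YXY^T$, $\eta\mapsto Y\eta$ of $SL(2)$. It is also annihilated by the fields
$$\delta X=u\eta^T+\eta u^T,\qquad\delta\eta=\gamma u,\qquad u\in\mathbb R^2, \tag{1.14}$$
where $\gamma=\sigma$ in row V and $\gamma=-2(D+\det X)$ in row VII. We allow the times of the flows, and the matrix $Y$, to depend analytically on $\sigma$. We claim that an invertible substitution in $v$ brings the arc of $\zeta_0$ to $v^0$.

For the quadratic form (1.12), write the arc as $\sigma^j\hat v$ with $\hat v(0)\ne0$. There are three possibilities.

- If $n=2j$, then $R(\hat v)=1$. Splitting off $\hat v$ and diagonalizing its orthogonal complement gives row I.
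- If $l=1$ and $\hat v_1(0)=\hat v_2(0)=0$, then $R(\hat v)=\sigma$, and all scalar products with $\hat v$ are divisible by $\sigma$. Again $\hat v$ splits off, and we get row III.
- Otherwise $\hat v(0)$ is isotropic and not in the kernel of the form at $\sigma=0$. Then $R=UW+\varepsilon\sigma^lV^2$ with $U$ of order $j$, and $2j<n\le4$ gives $j=1$. This is row II.

In rows II and VI, the flows (1.13) add a multiple of $U$ to $V$ and rescale $U$. So we achieve $V=0$, $U=\sigma$. In row IV they move $U/\sigma$ and $V/\sigma$ with velocity $1+O(\sigma)$, so we achieve $U=V=0$. In row V the flow (1.14) removes $\eta$, and we diagonalize the non-degenerate matrix $X/\sigma$.

In row VII, $X^\#(\eta)$ has order exactly 3. The $SL(2)$ action therefore gives $\eta=(0,\sigma)$ and $X_{12}=0$, with $X_{11}$ of order 1. The flow (1.14) with $u=(0,1)$ preserves $\eta_1=X_{12}=0$ and moves $X_{22}/\sigma$ with velocity $2+O(\sigma)$. We use it to remove $X_{22}$ and then restore $\eta_2=\sigma$.

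In each row the equation $R=f$ now determines the last component, and the claim follows.

*Step 5. Nearby arcs.* Let $\mathcal B$ be the Banach algebra of functions that are continuous on a small closed disc about $\sigma=0$, holomorphic inside, and real on the real axis.

On $v^0$, the first $N-1$ components of suitable $N-1$ fields from Step 4 form the product of $\sigma^{j}$ and an invertible matrix. Here $j=m$ for $N=3$ and $j=1$ for $N=5$. In row V we take both fields (1.14) and the diagonal and lower triangular generators of $\mathfrak{sl}(2)$. In row VII we take all of $\mathfrak{sl}(2)$ and $u=(0,1)$.

Apply the flows of these fields, with times in $\mathcal B$, to an arc close to $v^0$. By the implicit function theorem there are unique small times for which the first $N-1$ components differ from those of $v^0$ by polynomials of degree less than $j$. These polynomials depend analytically on the arc and on $c$, and not on the radius of the disc.

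If the arc satisfies $R=f$, its last component is then also a polynomial of the form given in Table 1.

- In rows II, IV, V, VI it is a quotient of polynomials. It is holomorphic in the disc, which contains all roots of the denominator.
- In rows I and III, $U^2$ or $\sigma U^2$ is a polynomial with all roots in the disc, so $U$ is a polynomial.
- In row VII, $Z=X_{11}$ satisfies $X_{22}^2Z^2+\pi_2Z+\pi_3=0$, where $\pi_2$ is a quadratic close to $\sigma^2$ and $\pi_3$ is a cubic. For $X_{22}=0$ the first argument applies. Otherwise the second shows that $2X_{22}^2Z+\pi_2$ is a quadratic with the leading coefficient of $\pi_2$, so $\deg Z\le1$.

Let $\Psi_j$ be the resulting map from pairs (germ of a matrix at $s_j$, value $c$) to arcs. Together with $\mathcal F$, these maps define $\psi:\mathcal P^6\to\mathcal X$ with $\mathcal F=\mathrm{pr}_c\circ\psi$. They have two properties.

**(A)** *Every solution $(\delta v,\delta c)$ of the linearized equation $R_j=f_j$, with $\delta v$ as in Table 1, is the image under $d\Psi_j$ of a local variation of $\Lambda$ that induces $\delta c$.*

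Indeed, undo the substitutions of Steps 3 and 4. By Steps 1 and 2, some local variation realizes the resulting $\delta v$ together with the required $\delta D$. The linearized identity then gives the required $\delta P$. The times of Step 5 vanish to first order on this variation.

**(B)** *$d\Psi_j$ vanishes on $([\xi,\Lambda],0)$ for every holomorphic germ $\xi$ compatible with (1.4).* At $\infty$ we require $\xi$ to be $O(1/\kappa)$ plus a real multiple of $\xi_0=\operatorname{diag}(i,-i,0,0)$.

Indeed, conjugation by $\exp(t\xi)$ preserves $c_0$, the order $m$ and admissibility. So $\Psi_j$ takes the conjugated germ to a point of the model with $R=f(\sigma;c_0)$ and $\partial R/\partial v\equiv0\pmod{\sigma^m}$. Near $v^0$ the only such point is $v^0$. For rows I–VI this is read off from Table 1. In row VII, the derivatives with respect to $\eta_1,\eta_2,X_{22},X_{11}$ give in turn
$$X_{12}=0,\qquad X_{11}(0)=\eta_2(0)=0,\qquad \eta_1=0,\qquad X_{22}=0.$$

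*Step 6. The map $\psi$ is a submersion.* Take any solution $((\delta v^{(j)}),\delta c)$ of the linearized equations of $\mathcal X$. Let $\delta\chi$ be the corresponding variation of $(D,P)$.

Over the field $\mathbb C(\kappa)$ the matrix $\Lambda$ is regular and semisimple, so there is a rational $M(\kappa)$ with $d\chi(M)=\delta\chi$. Let $\mathcal Z$ consist of $\infty$, the poles of $M$, and the points where $\Lambda$ is not regular.

At each $z\in\mathcal Z$ choose a local variation $M_z$, holomorphic if $z$ is finite and admissible if $z=\infty$, with $d\chi(M_z)=\delta\chi$. At special points use (A) and the symmetries (1.4). At the other points use regularity or Step 2. Then $M_z-M=[\xi_z,\Lambda]$ for some meromorphic germ $\xi_z$.

By partial fractions there is a rational $\xi$, holomorphic outside $\mathcal Z$, such that $\xi-\xi_z$ is holomorphic at each finite $z$ and $\xi-\xi_\infty$ vanishes at $\infty$. Put
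$$\delta\Lambda=M+[\xi,\Lambda]=M_z+[\xi-\xi_z,\Lambda].$$
This function is entire and is $O(\kappa)$, so it is a polynomial of degree at most 1. The $(1,1)$ entry of its linear term vanishes, because $\Lambda_2$ is supported in the block $T$.

All these properties survive averaging over the group of order four generated by the symmetries (1.4). The symmetric polynomials of degree at most 1 form a real space of dimension 10, namely the space of variations of (1.2) with respect to $\boldsymbol\omega,\boldsymbol\alpha,\boldsymbol\beta,\lambda$. Hence the averaged $\delta\Lambda$ is such a variation, with $\delta\lambda=0$.

The equalities $\delta D(0)=\delta P(0)=0$ mean that $\delta\Lambda$ preserves the second equation of (1.1) and the modulus of $z_1^2+x_1y_2$. The variation $[\xi_0,\Lambda]$ rotates the argument of this number. Adding a multiple of it, we obtain a vector tangent to $\mathcal P^6$. By (A) and (B), $d\psi$ takes this vector to the given solution.

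Thus $d\psi$ maps onto the common kernel of the linearized equations. The set $\mathcal X$ lies in a manifold with this tangent space, and $\psi$ is a submersion into that manifold. Hence $\mathcal X$ coincides with it near the base point.

*Step 7. The rank.* On $v^0$ all derivatives $R_{v_i}$ are divisible by $\sigma^m$, and $R_{v_N}$ is a non-zero constant times $\sigma^m$. So the linearized equation leaves the $2m$ coefficients of the first $N-1$ components free and determines the last component. It imposes on $\delta c$ only the $m$ conditions $\delta f\equiv0\pmod{\sigma^m}$. Therefore
$$6\ \ge\ \dim\mathcal X=2\textstyle\sum m_j+\operatorname{rk}d\mathcal F(\zeta_0).$$
This gives $\sum m_j\le3$, and the rank is zero when equality holds.

The conditions on $\delta c$ say that $\delta P$ or $\delta Q$ vanishes to order $m$ at a finite $s_j$, or that $\delta k=0$ in case (v). For $\delta h=0$, the variation $\delta P=-\delta Q$ is an arbitrary combination of $s$ and $s^2$. Hence the conditions are independent when $\sum m_j\le2$. $\square$

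Suppose that case (iv) does not occur. Then $f_j$ lies in the space of monic polynomials of degree $n$, with no $\sigma^{n-1}$ term in case (i). Call $\zeta_0$ *versal* if $c\mapsto(f_j)$ is a submersion into the product of these spaces. At a versal point the coefficients of the $f_j$ are part of a coordinate system in $\mathbb R^3$. By Theorem 1, $\mathcal F$ is then equivalent to the direct product of the polynomial maps $v\mapsto R_j(\sigma,v(\sigma))$ into these spaces and an identity map.

**Lemma.** *In cases (i)–(iii), let $\bar s$ be the root of $E^{(n-1)}$ near $s_0$. A variation of $D$ and $E$ has $\delta f=0$ if and only if $\delta E\equiv0\pmod{(s-s_0)^{n-1}}$ and, in cases (ii) and (iii), $\delta[D(\bar s)]=0$.*

**Proof.** We have $e\,\delta f\equiv\delta E+E'\delta s_*\pmod{\sigma^n}$. In case (i), $\deg\delta f<n-1$, which gives the assertion. In the other two cases the additional condition is $\delta s_*=\delta\bar s$. Wherever $E'=0$ we have $\rho\rho'=DD'$, that is,
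$$D+\rho=D\,(D'+\rho')/\rho'. \tag{1.15}$$
Under the first condition, this holds at $\bar s$ to first order. Since $s_*$ is a simple root of $D+\rho$, the variation $\delta(\bar s-s_*)$ is a non-zero multiple of $\delta[D(\bar s)]$. $\square$

## § 2. Degenerate singularities of rank 1

In this section and the next, $\lambda=0$. Then $\deg P\le2$ and $P(0)>0$, so $P''>0$ at a double root of $P$. Only cases (i), (ii) and (v) occur.

In case (ii) we always have $\varepsilon=-1$ in (1.8). Otherwise $S=\operatorname{diag}(1,0,1,0)$ at $s_0$, and the Hermitian matrix $\theta\Lambda$ is semidefinite. Its first two diagonal entries equal $2\lambda\kappa=0$, so its first two rows vanish. This contradicts (1.1).

The three curves of degenerate values in [1] have a simple description in terms of (1.3).

- On $\Delta_1$ the polynomial $P$ is constant: $k=0$, $2g=p^2h$.
- On $\Delta_2$ it has a double root $s$ with $D(s)=0$.
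- On $\Delta_3$ the polynomial $Q$ has a root $s$ of multiplicity at least 3. Its fourth root is $a^2b^2/s^3$.

Along $\Delta_3$ we have
$$h=\frac{3s^4+a^2b^2}{2s^3},\qquad D(s)=-\frac{(s^2-a^2)(s^2-b^2)}{s^2},\qquad \frac{dk}{ds}=-\frac{3(s^4-a^2b^2)^2}{2s^7}. \tag{2.1}$$
Let $\hat s>a$ be the positive zero of $k$ on $\Delta_3$.

We use Theorems 1 and 2 of [1] in the following form (see also [8, Section 3]). All points of rank 0 are non-degenerate. All points of rank 1 are non-degenerate, except over the eight values in the first column of Table 2. Points of rank 1 exist over each of these values, in the families $\mathcal L_j$ of [1] shown in the second column.

For $\xi,\eta\in\mathbb R^2$ put $N_\pm(\xi,\eta)=\xi_1\eta_1\pm\xi_2\eta_2$ and $N_\pm(\xi)=N_\pm(\xi,\xi)$.

**Theorem 2.** *For all $a>b>0$, the germ of $\mathcal F$ at a degenerate point of rank 1 of the top is equivalent to the germ at the origin given in Table 2.*

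**Table 2**

| Critical value | Family | Normal form | Name |
|---|---|---|---|
| $\Delta_1$, $h=-2b$ | $\mathcal L_3$ | $(t,\ (u_1^2-t)^2+v_1^2,\ u_2^2+v_2^2)$ | pitchfork × centre |
| $\Delta_1$, $h=2b,\ 2a$ | $\mathcal L_4,\mathcal L_2$ | $(t,\ (u_1^2-t)^2+v_1^2,\ u_2^2-v_2^2)$ | pitchfork × saddle |
| $\Delta_3$, $s=\hat s$ | $\mathcal L_9$ | $(t,\ u_1^3+tu_1+v_1^2,\ u_2^2+v_2^2)$ | parabolic × centre |
| $\Delta_3$, $s=-\sqrt{ab}$ | $\mathcal L_5$ | $(t,\ N_+(\xi,\eta),\ N_+(\eta)+(N_+(\xi)-t)^2)$ | supercritical Hopf |
| $\Delta_3$, $s=\sqrt{ab}$ | $\mathcal L_5$ | $(t,\ N_-(\xi,\eta),\ N_-(\eta)+(N_-(\xi)-t)^2)$ | hyperbolic Hopf |
| $\Delta_3$, $s=b,\ a$ | $\mathcal L_4,\mathcal L_2$ | $(t,\ N_-(\xi,\eta)+(N_-(\xi)-t)^2,\ N_-(\eta))$ | triangle flip |

**Proof.** By Theorem 1 the orders of the special values add up to 2. Finite special values are multiple roots of $P$ or $Q$. By (1.3), $\delta Q/s$ is an arbitrary polynomial of degree at most 2.

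*The values on $\Delta_1$.* Let $h=2d$ with $d\in\{-b,b,a\}$. Then
$$P=r^4,\qquad Q=4(s-d)^2[(s-d)^2+D(d)],\qquad D(d)=p^2-2d^2\ne0 .$$
The only candidates are $d$ and $\infty$. Each has $n=2$, hence order 1, so both are special. If $\delta P=0$, then $\delta Q(d)=-4dD(d)\,\delta h$. Therefore the point is versal.

At $\infty$, formula (1.9) gives row I with $l=1$ and $\varepsilon=1$. For $l=1$, $n=2$ and either $\varepsilon$, that row is
$$f=(\sigma+w)^2+\varepsilon v^2+\varepsilon'\sigma u^2 .$$
Its coefficient map $(2w+\varepsilon'u^2,\ w^2+\varepsilon v^2)$ is equivalent to
$$(t,\ (u^2-t)^2+\varepsilon v^2). \tag{2.2}$$

At $d$ we have $f=\sigma^2+\varepsilon V^2+\varepsilon'W^2$. For $d<0$ this is a centre, by $(*)$. For $d>0$ the factor $e$ has the sign of $D(d)$, so $(*)$ gives the signature $(+,+,-)$ and a saddle.

*The value $s=\hat s$.* Here $k=0$, and $\hat s$ is exactly a triple root of $Q$. The polynomial $P$ is not constant, because $D^2-r^4$ has no triple roots. So the special values are $\infty$, in row III with $n=1$, and $\hat s$, in row II with $l=0$, $n=3$. The first gives a centre by (1.9). The point is versal because $dk/ds\neq0$ in (2.1).

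In row II put $U=\sigma-u$ and $V=v$. The equation $R=f$ has a solution $W$, necessarily unique, exactly when
$$f(u)=\varepsilon u^lv^2. \tag{2.3}$$
Solving for the constant term of $f=\sigma^3+t\sigma+t_0$ gives the parabolic factor.

*The values $s=d=\pm\sqrt{ab}$.* Here
$$Q=4(s-d)^4,\qquad D=2(s-d)^2+(a-b)^2,\qquad P=(a-b)^2[4(s-d)^2+(a-b)^2].$$
The only special value is $d$, so $m=2$ and we are in row I with $l=0$. The point is versal by the Lemma. By $(*)$,
$$f=(\sigma^2+w)^2+N_\pm(\xi\sigma+\eta),$$
with $N_+$ for $d<0$ and $N_-$ for $d>0$. The coefficients are $t=2w+N_\pm(\xi)$, $2N_\pm(\xi,\eta)$ and $w^2+N_\pm(\eta)$. Eliminating $w$ and rescaling $\eta$ gives the two Hopf germs.

*The values $s=b$ and $s=a$.* By (2.1), $D$ vanishes at the triple root $s$ of $Q$, so $s$ is also the double root of $P$. It is the only special value. Thus $m=2$, $n=3$, and we are in row III. The zero of $D(s)$ in (2.1) is simple, so the point is versal by the Lemma. Since $\varepsilon=-1$ in (1.8),
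$$f=\sigma(\sigma+w)^2+N_-(\xi\sigma+\eta). \tag{2.4}$$
The coefficients are $t=2w+N_-(\xi)$, $w^2+2N_-(\xi,\eta)$ and $N_-(\eta)$. Eliminating $w$ and rescaling $\eta$ gives the last line of the table. $\square$

A shift of $\eta$ by a multiple of $(N_-(\xi)-2t)\xi$, followed by rescaling and a change in the target, turns the last germ into the triangle flip as written in [13, Theorem 2].

## § 3. Degenerate singularities of rank 2

By Theorem 1, a point of rank 2 has exactly one special value $s_0$, and its order is 1.

**Theorem 3.** *A critical point of rank 2 of the top is degenerate exactly in the five cases of Table 3, and its germ is the one given there. Each case occurs for all $a>b>0$. The eleven germs of Tables 2 and 3 are pairwise inequivalent and exhaust the degenerate singularities of the top.*

**Table 3**

| Special value | Critical value | $\phi$ in the normal form $(t_1,t_2,\phi)$ | Name |
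|---|---|---|---|
| case (v), $n=2$ | $\Delta_1$ | $(u^2-t_1)^2+v^2$ | elliptic pitchfork |
| case (ii), $n=2$ | $\Delta_2$, $s\ne a,b$ | $(u^2-t_1)^2-v^2$ | hyperbolic pitchfork |
| case (i), $n=3$ | $\Delta_3$, $s>0$, $s\neq a,b,\sqrt{ab}$ | $u^3+t_1u+v^2$ | parabolic |
| case (i), $n=4$ | $\Delta_3$, $s=\sqrt{ab}$ | $u^4+t_1u^2+t_2u-v^2$ | swallowtail |
| case (ii), $n=3$ | $\Delta_3$, $s=a,b$ | $u^3-uv^2+t_1u^2+t_2u$ | reversible umbilic |

**Proof.** The point is always versal. In case (v) this is clear from (1.3), and in case (i) it follows from the Lemma. In case (ii) with $n=2$, the variation $\delta Q=s(s-s_0)^2$ fixes $\bar s$ and has $\delta h\neq0$, so it changes $D(\bar s)$. In case (ii) with $n\geq3$, formula (2.1) and $s_0>0$ give $s_0\in\{a,b\}$ and $n=3$. Versality at these values was checked in § 2.

Case (i) with $n=2$ and case (v) with $n=1$ give $\phi=u^2\pm v^2$. These are the non-degenerate points.

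The first two lines of the table are (2.2). The sign is $\varepsilon=1$ at infinity by (1.9), and $\varepsilon=-1$ in case (ii), as shown at the start of § 2.

In the remaining cases $n\geq3$ and $m=1$, so we are in row II. In case (i), $(*)$ excludes $s_0<0$, because the form of row II is indefinite. The normal forms follow from (2.3) once $\varepsilon$ is known.

- For $l=0$, $n=3$, the sign is immaterial.
- For $l=0$, $n=4$, we have $e=4$ and $D(s_0)>0$, so $\varepsilon=1$ by $(*)$.
- For $l=1$, $n=3$, we have $Q''(s_0)=0$, and (1.10) gives $\Theta=-2D'(s_0)$ at the base point. The coefficient of $\sigma v_3^2$ in (1.11) is therefore $2D'(s_0)$. Also $e=Q'''(s_0)/6=4D'(s_0)$, so again $\varepsilon=1$.

We turn to existence. Elliptic pitchforks and parabolic points occur in the products of Table 2. In the last two germs of that table, the points with $t=0$, $\eta=0$, $N_-(\xi)=0$, $\xi\ne0$ have rank 2 and lie in the central fibre. They are swallowtail and umbilic points respectively.

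In (2.4), a point with $w=0$, $\eta=0$, $N_-(\xi)\neq0$ has rank 2, and $f=\sigma^2(\sigma+N_-(\xi))$ there. The double root of $Q$ is then $s_*$, and $D(s_*)=0$ by (1.15). This point is a hyperbolic pitchfork.

It remains to distinguish the germs. The central fibres in Table 3 are given by $u^4+v^2$, $u^4-v^2$, $u^3+v^2$, $u^4-v^2$ and $u^3-uv^2$. Only the second and fourth agree. The critical set is smooth for the swallowtail and singular for the pitchfork, so all five germs differ.

The germs of Table 2 are distinguished by the degenerate points of rank 2 near them. The first two have only elliptic pitchforks, and they differ in their central fibres. The third has only parabolic points, and the fourth has none. The fifth has swallowtail points but no umbilics, and the sixth has umbilics. $\square$

Note that the point of least energy on $\Delta_2$, where $h=p\sqrt2$ and $D$ has a double root, carries an ordinary hyperbolic pitchfork.

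## § 4. Singularities of the gyrostat

Theorem 1 holds for every $\lambda$, but at a non-versal point its normal form involves $a$, $b$ and $\lambda$. We show that this is exceptional.

**Theorem 4.** *Fix $a>b>0$. For all but finitely many $\lambda$, every critical point of the gyrostat is versal. Its germ is then equivalent to a direct product of an identity map and at most three polynomial maps from rows I–V of Table 1. These products form a finite list independent of $a,b,\lambda$.*

**Proof.** Discard $\lambda=0$ and the two values of $\lambda$ in case (iv). First let $\lambda$ vary together with $c$. By (1.3),
$$\delta Q=sQ_1,\qquad\delta P=sP_1,\qquad\delta D=\gamma s,\qquad P_1+Q_1=2\gamma D .$$
The number $\gamma$ and either one of the polynomials $P_1,Q_1$ of degree at most 2 can be prescribed arbitrarily. We claim that the conditions of the Lemma, taken over all special values, are independent.

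For a single special value, $\delta E$ is arbitrary modulo $(s-s_0)^{n-1}$, and a variation with $\delta E=0$, $\gamma\ne0$ changes $D(\bar s)$.

Suppose there are several special values. If none is a root of $P$, they are two double roots of $Q$, and the claim is clear. Otherwise exactly one of them, $s_1$, is a root of the cubic $P$. If $n>2$ at $s_1$, then $E=P$ there, since $Q$ must have another multiple root. This leaves four cases.

1. *$n=2$ and $D(s_1)\neq0$.* The other values impose at most three conditions on $Q_1$, and these are independent. The variation $Q_1=0$, $\gamma\ne0$ satisfies them and has $P_1(s_1)\ne0$.

2. *$n=2$ and $D(s_1)=0$.* The only other special value is a double root $s_2$ of $Q$. The variation $\gamma=0$, $\delta E=s(s-s_1)^2$ satisfies both conditions at $s_1$ and violates the one at $s_2$.

3. *$n=3$ and $D(s_1)\neq0$.* Here $Q$ is not a square, since otherwise one quadratic factor of $P=(D-\sqrt Q)(D+\sqrt Q)$ would have a triple root. So there is one other special value $s_2$, of multiplicity 2 or 3. The conditions at $s_1$ give $P_1=\gamma_1(s-s_1)^2$. Those at $s_2$ are independent in $(\gamma,\gamma_1)$, unless the multiplicity is 3 and $d_1=0$ in the expansion
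$$D=d_0(s-s_1)^2+d_1(s-s_1)(s-s_2)+d_2(s-s_2)^2 .$$
For multiplicity 3, the corresponding expansion of $D^2=P+Q$ has no term $(s-s_1)^2(s-s_2)^2$. Hence $d_1^2=-2d_0d_2$, which is non-zero because $D(s_1)D(s_2)\ne0$.

4. *$n=3$ and $D(s_1)=0$.* Let $s_2$ be the other special value, and put $x=s-s_1$, $d=s_2-s_1$. Then
$$Q=4x^2(x-d)^2,\qquad D=2x(x+d),\qquad P=16dx^3 .$$
With $P_1=\gamma_1x^2$, the two remaining conditions are $\gamma_1=24\gamma$ at $s_1$ and $\gamma_1=8\gamma$ at $s_2$. They are independent.

Thus $(c,\lambda)\mapsto(f_j)$ is a submersion.

Now fix a pattern of special values: for each of them, the polynomial $E$, the multiplicity $n$, whether it is real, and whether $D$ vanishes there, in which case we require $(D^2-E)''>0$. The parameters $(c,\lambda)$ together with marked roots of this pattern form a semialgebraic set. By (1.15) this set is locally given by the equations $f_j=\sigma^{n_j}$, so it is a manifold.

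Versality fails exactly at the critical points of the function $\lambda$ on this manifold. By the semialgebraic Sard theorem, that function has finitely many critical values. There are finitely many patterns, and the theorem follows. $\square$

The two rows with five variables, which the top does not have, do occur. Let $0<\lambda^2\le(a+b)^2/(a-b)$, and define a real $\kappa$ by $8\lambda\kappa^3=r^2$. Put
$$x_{1,2}=x=-2\lambda\kappa,\quad y_{1,2}=x+2b,\quad z_{1,2}=z=\sqrt{a^2-(x+b)^2},\quad w_{1,2}=\frac z{2\kappa},\quad w_3=-\frac{z^2}{4\lambda\kappa^2}.$$
This point satisfies (1.1), and $\Lambda(\kappa)$ has rank one there. Its special value $2\kappa^2$ belongs to row VII when $\lambda^2=r^4/(2\sqrt2\,p^3)$, and to row V otherwise.

The germ of the momentum map is now determined at every point of the phase space. The equivalence used is local and need not be symplectic, so symplectic invariants and neighbourhoods of whole degenerate fibres remain to be studied. For $\lambda\neq0$ we have not listed the exceptional values of Theorem 4, nor decided which combinations of signs in Table 1 are realized.
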